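\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}\newcommand{\LL}{\mathcal L}\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathbb X}\newcommand{\TT}{\mathcal T}
\newcommand{\al}{\alpha}\newcommand{\eps}{\varepsilon}\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\ft}{\widehat}
\newcommand{\nr}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title[White noise below the probabilistic scaling]{The cubic fractional NLS with white noise initial data below the probabilistic scaling}
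\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global stationary solutions with white noise marginals for the cubic nonlinear Schr\"odinger equation on the circle with dispersion $|D|^\al$, for both signs of the nonlinearity and for $\al$ in an interval reaching below~$2$. For $\al<2$ the problem is probabilistically supercritical. Besides the mass, we subtract a second counterterm. The solutions are limits in law of Galerkin approximations, and we do not prove that they are unique. At high frequencies the equation is modelled by the standard cubic NLS with white noise of large intensity. In the defocusing case we show that this model has no exponential instability: its linearized flow grows only polynomially in time and in the intensity, with a logarithmic loss in the regularization parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

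\subsection{White noise and the strength of the dispersion}
Give $\T=\R/2\pi\Z$ its normalized measure. Let $\mu$ be the law of the white noise
\begin{equation}\label{wn}
u_0^\omega(x)=\sum_{n\in\Z}g_n(\omega)e^{inx},
\end{equation}
where the $g_n$ are independent complex Gaussians with $\mathbb E|g_n|^2=1$. We study
\begin{equation}\label{fnls}
i\partial_tu=|D|^\al u+\varsigma\NN(u),\qquad \NN(u)=\big(|u|^2-2\|u\|_{L^2}^2\big)u,\qquad\varsigma=\pm1 .
\end{equation}
The mass is conserved, so $\mu$ is formally invariant for every $\al$. The question is how weak the dispersion can be if this is to describe an actual evolution.

For KdV, invariance of white noise is known on the circle \cite{QV,Oh} and on the line \cite{KMV}. For \eqref{fnls}, Oh, Tzvetkov and Wang \cite{OTW} constructed an invariant flow when $\al=4$. They observed that their method leaves room for weaker dispersion, and left $\al=2$ open. The range $\al>5$ follows from the deterministic theory in \cite{BLLZ}. Deya \cite{Deya} recently treated the defocusing equation with $\al=2$, by building Birkhoff coordinates on white noise. We know of no construction for $\al<2$.

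There is a reason for this barrier. The $n$th Fourier coefficient of the second Picard iterate of \eqref{wn} has variance $\ges t|n|^{2-\al}$ for large $|n|$. Thus $\al=2$ is critical for the probabilistic scaling of Deng, Nahmod and Yue \cite{DNY}. For $\al<2$ the first nonlinear correction is rougher than the data, and the mode $n$ leaves the perturbative regime after a time $|n|^{\al-2}$. Moreover, the Lax pair used in \cite{Deya} is no longer available. We show that invariant dynamics nevertheless exists in part of this range.

\subsection{The renormalized equation and the main result}
Let
\[
\Gamma(n)=\{(n_1,n_2,n_3):n_1-n_2+n_3=n,\ n_1,n_3\neq n\},
\]
and on $\Gamma(n)$ let $\Phi=|n_1|^\al-|n_2|^\al+|n_3|^\al-|n|^\al$. Write $\Gamma_N(n)$ for the part of $\Gamma(n)$ where all $|n_j|\le N$, and $\pi_N$ for the projection onto $|n|\le N$. Define
\[
\kappa_N=2\sum_{\Gamma_N(0)}\frac1\Phi,\qquad \mathcal F_N(u)=\varsigma\pi_N\NN(\pi_Nu)+\kappa_N\pi_Nu .
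\]
For dyadic $N$, let $u^N$ solve
\begin{equation}\label{gal}
i\partial_tu^N=|D|^\al u^N+\mathcal F_N(u^N),\qquad u^N(0)=u_0^\omega .
\end{equation}
This flow is global. It preserves $\mu$, by Liouville's theorem and the conservation of $\|\pi_Nu^N\|_{L^2}$.

\begin{maintheorem}[Invariant dynamics below the probabilistic scaling]\label{T1}
There are $\al_0<2$ and $c>0$ such that the following holds for $\al_0<\al\le2$ and $\varsigma=\pm1$. The laws of $u^N$ are tight in $C(\R;H^s(\T))$ for every $s<-\frac12$. Every limit in law $u$ has these properties.

\textup{(i)} The process $u$ is stationary, and $u(t)$ has law $\mu$ for all $t\in\R$.

\textup{(ii)} For each $n\in\Z$,
\begin{equation}\label{eq}
i\big(\ft u_n(t)-\ft u_n(0)\big)=|n|^\al\int_0^t\ft u_n\,dt'+\lim_{M\to\infty}\int_0^t\ft{\mathcal F_M(u)}_n\,dt' .
\end{equation}
The limit is taken along dyadic $M$. It holds almost surely, locally uniformly in $t$, and in $L^p(\Omega;C([-T,T]))$ with error $O(M^{-c})$ for all finite $p$ and $T$.

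\textup{(iii)} With $g_k=\ft u_k(0)$, we have in $L^2(\Omega)$, as $t\downarrow0$,
\[
e^{it|n|^\al}\ft u_n(t)=g_n-i\varsigma\sum_{\Gamma(n)}g_{n_1}\overline{g_{n_2}}g_{n_3}\int_0^te^{-it'\Phi}dt'+O_n(t^{4/5}),
\]
and the cubic term has norm $\ges t^{1/2}$.
\end{maintheorem}

By disintegration, $\mu$-almost every initial datum launches a global solution of \eqref{eq}. The nonlinearity in \eqref{eq} is computed from $u$ itself, and not from the approximations. By (iii), the solution is neither linear nor a Gaussian process.

\begin{remark}
The constant $\kappa_N$ only rotates the truncated solution by a global phase. It cancels the mean of a quintic term and does not depend on $\varsigma$. Scaling suggests that it diverges like $N^{2-\al}$ when $\al<2$; we do not need this.
\end{remark}

\begin{remark}
Theorem \ref{T1} falls short of a well-posedness theorem. We prove neither uniqueness nor convergence of the whole sequence $u^N$, and we do not show that $u$ is a function of $u(0)$. Also, our $2-\al_0$ is very small. The sum in (iii) converges exactly when $\al>\frac32$, which is a natural guess for the threshold of existence.
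\end{remark}

\subsection{Stability of the high-frequency dynamics}
In \cite{OTW} the dynamics at a large frequency $n$ is, to leading order, an explicit rotation of one Fourier mode. For $\al<2$, about $|n|^{2-\al}$ neighbouring modes interact strongly instead. Near $n$ the symbol is affine up to a term $\beta k^2$, with $\beta\sim|n|^{\al-2}$. After rescaling, the local model for $\varsigma=1$ is
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u=2\NN(u)
\end{equation}
with white noise of intensity $\sigma\sim|n|^{1-\al/2}$. The error in this model is a negative power of $n$. An approach to uniqueness through it therefore requires a stability bound that is polynomial in $\sigma$, whereas iterating a local theory gives one that is exponential in a power of $\sigma$. The construction in \cite{Deya} avoids stability estimates altogether.

Our second theorem provides a polynomial bound. Consider the regularized noise
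\begin{equation}\label{reg}
u_0^{\sigma,D}=\sigma\sum_{n\in\Z}\frac{g_n}{(1+n^2/D^2)^{1/2}}e^{inx}.
\end{equation}

\begin{maintheorem}[Polynomial stability]\label{T2}
There is an absolute constant $C$ with the following property. Let $\sigma,T\ge1$ and $D\ge3$, and let $u$ solve \eqref{nls} with data \eqref{reg}. With probability at least $1-C/D$, every $L^2$ solution $v$ of the linearization of \eqref{nls} around $u$ satisfies
\[
|\ft v_k(t)|\le C(\sigma T\log D)^C\sum_{\ell\in\Z}\frac{\log(2+|k-\ell|)}{\jb{k-\ell}}\,|\ft v_\ell(0)|
\]
for all $k\in\Z$ and $0\le t\le T$.
\end{maintheorem}

The mass of \eqref{reg} is of order $\sigma^2D$, so a bound in terms of the mass could not give this dependence on $D$. The proofs of the two theorems are independent. To pass from Theorem \ref{T2} to uniqueness for $\al<2$, one would also have to control the coupling between distant frequency windows, which we have not done.

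\subsection{Outline of the argument}
The compactness scheme behind Theorem \ref{T1} is classical; see \cite{AC,BTT}. Its usual input is that the nonlinearity makes sense at a fixed time. This fails for white noise, and the Picard expansion fails at high frequencies.

We therefore expand observables instead of solutions. The map $Y_t:P\mapsto P(u^N(t))$ solves a \emph{linear} equation, and it is bounded because $\mu$ is invariant. We treat this equation as a rough differential equation, in the spirit of \cite{Gub,BG}. We write its generator with creation and annihilation operators, as in \cite{GP,Deya}. The remainder on polynomials of degree $d$ is then bounded by the power $\frac34$ of the remainder in degree $d+4$, times a small power of the frequency. Since $\frac34<1$, these losses have a convergent product. What remains is a small power of the frequency. The non-resonance of interactions between widely separated frequencies compensates for it.

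For Theorem \ref{T2} we represent linearized solutions through squared eigenfunctions of the Lax operator, an idea going back to Kaup \cite{Kaup}. A perturbation becomes a distribution in the spectral parameter, moved by parallel transport. This transport is exponentially large along most paths. However, the connection is flat, so we are free to choose the path. A positive conserved density and a planar topological argument give a path along which the transport is polynomially bounded.

\subsection{Organization of the paper}
Section \ref{S2} collects basic tools. Section \ref{S3} estimates the generator and its iterated integrals, and Section \ref{S4} proves Theorem \ref{T1}. Section \ref{S5} contains the deterministic part of Theorem \ref{T2}, and Appendix \ref{SA} the probabilistic part.

\section{Notations and preliminaries}\label{S2}
The letters $K,M,N,R$ denote dyadic integers. In Sections \ref{S2}--\ref{S4}, $\eps>0$ is a small absolute constant and $\al_0=2-\eps$.

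\subsection{Deterministic tools}
A \emph{quadruple} is an element $(n_1,n_2,n_3)\in\Gamma(n_4)$ together with $n_4$. We say that $n_1,n_3$ have the same type, and so do $n_2,n_4$.

\begin{lemma}\label{count}
Consider quadruples with all $|n_j|\le K$, and let $\nu,\ld\ge1$.

\textup{(i)} $|\Phi|\ges K^{\al-2}|n_1-n_4||n_3-n_4|$. In particular, $|\Phi|\ges K^{\al-1}$ if one frequency is at most $K/16$ in size and another exceeds $K/2$.

\textup{(ii)} Fix one frequency. There are $O(K^{2\eps}\nu)$ quadruples with $|\Phi|\le\nu$. Of these, $O(K^{2\eps}(\nu^{1/2}+\ld))$ have $\Phi$ in a given interval of length $\ld$.

\textup{(iii)} Fix two frequencies of the same type. There are $O(K^\eps\ld^{1/2})$ quadruples with $\Phi$ in a given interval of length $\ld$.
\end{lemma}

\begin{proof}
Let $\varpi(x)=|x|^\al$, $b=n_1-n_4$ and $b'=n_3-n_4$. Then
\[
\Phi=-\int_0^b\!\!\int_0^{b'}\varpi''(n_4+x+y)\,dy\,dx,
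\]
and $\varpi''\ges K^{\al-2}$ on $[-K,K]$. This gives (i) and the first count in (ii).

For the second count, we may fix $n_4$ and assume $|b|\le|b'|$, so that $|b|\les(K^\eps\nu)^{1/2}$. For fixed $b$, the function $b'\mapsto\Phi$ is monotone with increments $\ges|b|K^{\al-2}$. Now sum $1+\ld K^{2-\al}/|b|$ over $b$.

For (iii), note that $x\mapsto\varpi(x)+\varpi(P-x)$ has second derivative $\ges K^{\al-2}$ for any fixed $P$.
\end{proof}

We use the sewing lemma in the following form. Let $\gamma>1$, and let $Z_{st}$ take values in a Banach space, with $\sup\|Z_{st}\|/|t-s|^\gamma<\infty$. Suppose that $\|Z_{st}-Z_{sr}-Z_{rt}\|\le A|t-s|^\gamma$ whenever $|t-s|\le\tau$ and $r$ is the midpoint. Then
\begin{equation}\label{sew}
\|Z_{st}\|\les_\gamma A|t-s|^\gamma\qquad(|t-s|\le\tau).
\end{equation}
Indeed, the best constant $A'$ satisfies $A'\le2^{1-\gamma}A'+A$.

\subsection{Probabilistic tools}
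Let $\HH_{d,R}$ be the space of polynomials of degree at most $d$ in the variables $a_n,\bar a_n$, $|n|\le\min(R,N)$. Its norm is that of $L^2$ for independent standard complex Gaussians. By hypercontractivity,
\begin{equation}\label{hyp}
\|P\|_{L^p}\le p^{d/2}\|P\|_{\HH_{d,R}}\qquad(p\ge2).
\end{equation}
Put $A_{n,+}=\partial/\partial a_n$ and $A_{n,-}=\partial/\partial\bar a_n$. These are annihilation operators, and as multiplication operators
\begin{equation}\label{ccr}
a_n=A_{n,+}^*+A_{n,-},\qquad\bar a_n=A_{n,-}^*+A_{n,+}.
\end{equation}
An element of the orthonormal Hermite basis is a configuration of at most $d$ \emph{particles} $(n,\pm)$. We write $\|\cdot\|_{d,R}$ for the norm of an operator defined on $\HH_{d,R}$.

\emph{In Sections \ref{S3} and \ref{S4}, implicit constants may depend on $\eps$ and $p$, and may grow like $C^{d+1}$. They never depend on $N$.} All time intervals have length at most $1$.

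\section{The generator and its iterated integrals}\label{S3}

For $|n|\le N$ set $a_n(t)=e^{it|n|^\al}\ft u^N_n(t)$. Then
\[
i\dot a_n=\varsigma\sum_{\Gamma_N(n)}e^{-it\Phi}a_{n_1}\bar a_{n_2}a_{n_3}-\varsigma|a_n|^2a_n+\kappa_Na_n .
\]
For a polynomial $P$, this gives
\begin{equation}\label{liou}
\frac d{dt}P(a(t))=\big((\LL(t)+\mathcal D-i\kappa_N\mathsf Q)P\big)(a(t)).
\end{equation}
Here
\[
\mathsf Q_n=A_{n,+}^*A_{n,+}-A_{n,-}^*A_{n,-},\qquad\mathsf Q=\sum_n\mathsf Q_n,\qquad\mathcal D=i\varsigma\sum_n|a_n|^2\mathsf Q_n,
\]
and
\[
\LL(t)=-i\varsigma\sum_n\big(\partial_{\bar a_n}H\,\partial_{a_n}-\partial_{a_n}H\,\partial_{\bar a_n}\big),\qquad
H=\tfrac12\sum e^{-it\Phi}a_{n_1}\bar a_{n_2}a_{n_3}\bar a_{n_4},
\]
where the last sum runs over quadruples with all $|n_j|\le N$. The operator $\mathcal D$ maps $\HH_{d,R}$ to $\HH_{d+2,R}$ with norm $\les1$.

Insert \eqref{ccr} in $H$. The resulting operators commute, because $\{n_1,n_3\}$ and $\{n_2,n_4\}$ are disjoint. Consider the term in which $j$ of the factors $\bar a$ and $j'$ of the factors $a$ become annihilators. It appears in $\LL$ with the factor $-i\varsigma(j-j')$. Hence only three kinds of \emph{vertices} survive:
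\begin{itemize}
\item $1\to3$: one particle is annihilated and three are created;
\item $2\to2$: two particles are annihilated and two are created, and the annihilated frequencies have the same type;
\item $3\to1$: the negative of the adjoint of $1\to3$.
\end{itemize}
Each vertex has a time factor $e^{it\Omega}$ with $\Omega=\pm\Phi$.

\subsection{The first level}
A quadruple has \emph{scale} $K$ if $K/2<\max|n_j|\le K$. Let $\LL^K$ and $\kappa^K$ be the contributions of scale $K$ to $\LL$ and $\kappa_N$. By Lemma \ref{count}(i), $|\kappa^K|\les K^{2\eps}$. Put
\[
X^K_{st}=\int_s^t\LL^K(r)\,dr,\qquad X_{st}=\sum_{K\le N}X^K_{st}.
\]
Note that $\LL^K$ maps $\HH_{d,R}$ to $\HH_{d+2,\max(R,K)}$.

\begin{lemma}\label{L1}
For all $K,R$,
\[
\|\LL^K(r)\|_{d,R}\les K^{1+\eps},\qquad\|X^K_{st}\|_{d,R}\les K^\eps|t-s|^{1/2}.
\]
If $K\ge16R$, then
\[
\|X^K_{st}\|_{d,R}\les\min\big(K^{-2/5},K^{-1/20}|t-s|^{2/5}\big).
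\]
In this case $X^K_{st}=\mathcal C^K(t)-\mathcal C^K(s)$ on $\HH_{d,R}$, where $\mathcal C^K$ is obtained by dividing each vertex by $i\Omega$, and $\|\mathcal C^K(t)\|_{d,R}\les K^{-2/5}$.
\end{lemma}

\begin{proof}
Restrict to $\jb\Phi\sim\nu\les K^2$ and apply the Schur test in the Hermite basis. Matrix elements are polynomially bounded in $d$. For a vertex $1\to3$, Lemma \ref{count}(ii) gives $\les K^{2\eps}\nu$ outputs for each input, and there are $\les1$ inputs for each output. For $3\to1$ these numbers are exchanged. For $2\to2$ both are $\les K^\eps\nu^{1/2}$, by Lemma \ref{count}(iii). So this piece has norm $\les K^\eps\nu^{1/2}$.

The time integral contributes a factor $\min(|t-s|,\nu^{-1})$. If $K\ge16R$, an annihilated frequency is at most $K/16$ in size, so $\nu\ges K^{\al-1}$. Summing over dyadic $\nu$ gives all the claims.
\end{proof}

\subsection{The second level}
Define
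\[
\XX^{K_1,K_2}_{st}=\iint_{s<r<r'<t}\LL^{K_2}(r)\LL^{K_1}(r')\,dr\,dr'-i\mathbf 1_{K_1=K_2}(t-s)\kappa^{K_1}\mathsf Q .
\]

\begin{lemma}\label{L2}
Let $K=\max(K_1,K_2)$. Then
\begin{equation}\label{young}
\|\XX^{K_1,K_2}_{st}\|_{d,R}\les K^{3\eps}|t-s|.
\end{equation}
There is an absolute integer $B\ge50$ such that, if $K\ge(2R)^B$,
\begin{equation}\label{far}
\|\XX^{K_1,K_2}_{st}\|_{d,R}\les K^{-1/2000}|t-s|^{4/5}.
\end{equation}
\end{lemma}

\begin{proof}
Cut the triangle $s<r<r'<t$ into dyadic squares. There are $2^{k-1}$ squares of side $\tau=2^{-k}|t-s|$. By Lemma \ref{L1}, each contributes $\les K^{2\eps}\min(\tau,K^2\tau^2)$. Summing over $k$ proves \eqref{young}.

For \eqref{far}, it suffices to prove
\begin{equation}\label{goal}
\|\XX^{K_1,K_2}_{st}\|_{d,R}\les R^CK^{C\eps-1/110}
\end{equation}
with an absolute constant $C$. Indeed, for $B$ large and $\eps$ small the right side is at most $K^{-1/200}$, and we interpolate with \eqref{young}. In the rest of the proof, $\les$ also hides factors $R^CK^{C\eps}$.

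\smallskip\noindent\textbf{Step 1: reduction.}
If $K_1\le K^{1/10}$, the operator equals $\int_s^tX^{K_2}_{sr}\LL^{K_1}(r)\,dr$. Its norm is $\les K^{-2/5}K^{1/10}$ by Lemma \ref{L1}.

Now let $K_1>K^{1/10}\ge16R$. The double integral equals
\begin{equation}\label{ibp}
X^{K_2}_{st}\,\mathcal C^{K_1}(t)-\int_s^t\LL^{K_2}(r)\,\mathcal C^{K_1}(r)\,dr .
\end{equation}
The first term is $\les K^{-1/25}$. In the second term, call the vertex from $\mathcal C^{K_1}$ the first vertex, and the other one the second. The first vertex is $1\to3$ or $2\to2$. If the phases are $\Omega_1$ and $\Omega_2$, the coefficient is a constant multiple of
\[
\frac1{\Omega_1}\int_s^te^{ir(\Omega_1+\Omega_2)}\,dr,\qquad\text{where }|\Omega_1|\ges K_1^{\al-1}\ge K^{1/20}.
\]

Put the product in normal order. In each resulting term, $j\in\{0,1,2,3\}$ annihilators of the second vertex are contracted with creators of the first. We call the frequencies of the remaining annihilators \emph{inputs}, and those of the remaining creators \emph{outputs}. Inputs are at most $R$ in size, so we may fix them at a cost $R^C$. It then suffices to bound the $\ell^2$ norm, over the outputs, of the coefficient summed over the contracted frequencies.

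\smallskip\noindent\textbf{Step 2: the terms estimated by counting.}
We postpone two terms, both with first vertex $1\to3$ and second vertex $3\to1$. They are the \emph{bubble}, in which $j=2$ and the contracted frequencies have opposite types, and the \emph{self-energy}, in which $j=3$.

For the other terms, localize to $|\Omega_1|\sim\nu$ and $\jb{\Omega_1+\Omega_2}\sim\ld$, and put $\nu'=\max(\nu,\ld)$. Let $\mathsf h$ be the number of choices of all frequencies. Let $\mathsf m$ be the largest number of such choices with given outputs. By Cauchy--Schwarz the $\ell^2$ norm is
\[
\les(\nu\ld)^{-1}(\mathsf h\,\mathsf m)^{1/2}.
\]

The first vertex can be chosen in $\les\nu$ ways. Once it is chosen, all frequencies annihilated by the second vertex are known. If $j\le1$, then $\mathsf m=1$ by conservation of momentum. If $j=2$, the contracted frequencies have the same type, so Lemma \ref{count}(iii) at the second vertex gives $\mathsf m\les\nu'^{1/2}$. Using Lemma \ref{count}(ii) and (iii) to count the second vertex, we obtain
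\[
\begin{array}{c|c|c|c}
\text{second vertex}&\mathsf h&\mathsf h\text{ when }\ld\le\nu^{1/4}&\mathsf m\\\hline
1\to3&\nu\nu'&\nu^{3/2}&1\\
2\to2&\nu\nu'^{1/2}&\nu^{9/8}&\nu'^{1/2}\\
3\to1&\nu&\nu&\nu'^{1/2}
\end{array}
\]
If $\ld>\nu^{1/4}$, then $\mathsf h\mathsf m\les\nu\nu'$, and the norm is $\les\nu^{-1/4}$. If $\ld\le\nu^{1/4}$, then $\mathsf h\mathsf m\les\nu^{13/8}$, and the norm is $\les\nu^{-3/16}$. Since $\nu\ges K^{1/20}$, these terms satisfy \eqref{goal}.

\smallskip\noindent\textbf{Step 3: the bubble.}
The contracted frequencies are $k$ and $k+\ell$, with $\ell\ne0$. The two outputs differ from the two inputs by $\pm\ell$. So the outputs are parametrized by $\ell$, and $\Omega_1+\Omega_2$ does not depend on $k$.

By Lemma \ref{count}(i), $\sum_k|\Omega_1|^{-1}\les|\ell|^{-1}$. Hence the range $|\ell|\ge\ell_0:=K^{1/50}$ contributes $\les K^{-1/100}$.

If $|\ell|<\ell_0$, all inputs and outputs are at most $2\ell_0$ in size. The scale of both vertices is then determined by $\max(|k|,|k+\ell|)$. Thus $K_1=K_2=K$, and the range of $k$ is invariant under $k\mapsto-k-\ell$. We have $\pm\Omega_1=\delta_k+e$, where
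\[
\delta_k=|k+\ell|^\al-|k|^\al,\qquad|\delta_k|\ges K^{\al-1},
\]
and $e=O(\ell_0^2)$ does not depend on $k$. The reflection changes the sign of $\delta_k$. Therefore
\[
\Big|\sum_k\frac1{\Omega_1}\Big|\les\ell_0^2K^{3-2\al}.
\]
After summing in $\ell$, this is much smaller than \eqref{goal}.

\smallskip\noindent\textbf{Step 4: the self-energy.}
Here $K_1=K_2=K$. We have
\[
\mathcal C^K(r)a_n=\varsigma\sum\Phi^{-1}e^{-ir\Phi}a_{n_1}\bar a_{n_2}a_{n_3},
\]
where the sum runs over the quadruples of scale $K$ in $\Gamma(n)$. The vertex $3\to1$ is the negative of the adjoint of $1\to3$, and each triple has two Wick pairings. So the contribution to \eqref{ibp} is
\[
i(t-s)\sum_n\kappa^K(n)\mathsf Q_n,\qquad\kappa^K(n)=2\sum\Phi^{-1},
\]
with the same range of summation. Since $\kappa^K(0)=\kappa^K$, it remains to compare $\kappa^K(n)$ with $\kappa^K(0)$ for $|n|\le R$.

Use the variables $b,b'$ of Lemma \ref{count}, with $|b|\le|b'|\sim K$. The function $\varpi'$ is H\"older continuous of order $\al-1$. Hence replacing $n$ by $0$ changes $\Phi$ by $O(R|b|)$. On the common range of summation, the total change is
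\[
\les\sum_{b,b'}\frac{R|b|}{b^2K^{2\al-2}}\les K^{3-2\al}.
\]
The two ranges differ only where one of $|b|,|b'|,|b+b'|$ lies within $R$ of $K/2$ or $K$. By Lemma \ref{count}(i), the sum of $|\Phi|^{-1}$ over this set is $\les K^{-1}$. This proves \eqref{goal}.
\end{proof}

\section{Global solutions and invariance of the white noise measure}\label{S4}

\subsection{A bound that is uniform in the truncation}
Fix $p\ge2$, and define $Y_tP=P(a(t))\in L^p(\Omega)$. The $a_n(t)$ are independent standard Gaussians at every time. So \eqref{hyp} gives
\begin{equation}\label{iso}
\|Y_t\|_{d,R}\les1 .
\end{equation}
Set $\XX_{st}=(t-s)\mathcal D+\sum_{K_1,K_2\le N}\XX_{st}^{K_1,K_2}$, and
\[
Y_{st}=Y_t-Y_s,\qquad Y^\sharp_{st}=Y_{st}-Y_sX_{st},\qquad Y^\natural_{st}=Y^\sharp_{st}-Y_s\XX_{st}.
\]
For $s<r<t$ we have $\XX_{st}=\XX_{sr}+\XX_{rt}+X_{sr}X_{rt}$. Consequently
\begin{equation}\label{chen}
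Y^\natural_{st}-Y^\natural_{sr}-Y^\natural_{rt}=Y^\sharp_{sr}X_{rt}+Y_{sr}\XX_{rt}.
\end{equation}
Put $\theta=10^{-4}$ and $\eta=1/(8B)$.

\begin{proposition}\label{P1}
If $\eps$ is small enough, then for all $d$ and $R$, uniformly in $N$,
\begin{align*}
\|Y^\natural_{st}\|_{d,R}&\le C_{d,p}R^\theta|t-s|^{1+\eta},\\
\|Y^\sharp_{st}\|_{d,R}&\le C_{d,p}R^\theta|t-s|^{4/5},\\
\|Y_{st}\|_{d,R}&\le C_{d,p}R^\theta|t-s|^{2/5}.
\end{align*}
\end{proposition}

\begin{proof}
Write $\tau=|t-s|$. In this proof, the constant $C$ in an exponent $C\eps$ may depend on $B$. Lemmas \ref{L1} and \ref{L2} give
\begin{equation}\label{XX}
\|X_{st}\|_{d,R}\les R^{\eps}\tau^{2/5},\qquad\|\XX_{st}\|_{d,R}\les R^{C\eps}\tau^{4/5}.
\end{equation}
So it suffices to prove the first estimate. Define
\[
\mathfrak a_d=1+\sup_{R,s,t}R^{-\theta}\tau^{-1-\eta}\|Y^\natural_{st}\|_{d,R}.
\]
For fixed $N$, Taylor's formula and \eqref{liou} show that $\|Y^\natural_{st}\|_{d,R}\le C_N^{d+1}\tau^2$. Hence $\mathfrak a_d\le C_N^{d+1}$, with a new constant $C_N$.

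Let $\mathfrak a=\mathfrak a_{d+4}$. By \eqref{iso} and \eqref{XX}, for every dyadic $K$,
\begin{align}
\|Y^\sharp_{sr}\|_{d+4,K}&\les K^{C\eps}\tau^{4/5}+\mathfrak aK^\theta\tau^{1+\eta},\label{b1}\\
\|Y_{sr}\|_{d+4,K}&\les\min\big(1,\ K^{C\eps}\tau^{2/5}+\mathfrak aK^\theta\tau^{1+\eta}\big).\label{b2}
\end{align}
We now estimate the two terms in \eqref{chen} on $\HH_{d,R}$.

In the first term, split $X_{rt}$ according to scale. For $K\ge16R$, the gain $K^{-1/20}$ in Lemma \ref{L1} makes the sum of \eqref{b1} over $K$ converge. Thus
\[
\|Y^\sharp_{sr}X_{rt}\|_{d,R}\les R^{C\eps}\big(\tau^{6/5}+\mathfrak aR^\theta\tau^{1+\eta+2/5}\big).
\]

In the second term, the scales $K\ge(2R)^B$ are summed by \eqref{far} and \eqref{b2}. They contribute $\les\tau^{6/5}+\mathfrak a\tau^{1+\eta+4/5}$. The rest of $\XX_{rt}$, including $\mathcal D$, has norm $\les R^{C\eps}\tau$ by \eqref{young}, and its range lies in $\HH_{d+4,(2R)^B}$. On this space we use \eqref{b2} together with $\min(1,x)\le x^{1/(4B)}$:
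\[
\|Y_{sr}\|_{d+4,(2R)^B}\les R^{C\eps}\tau^{2/5}+(\mathfrak aR^\theta)^{1/4}\tau^{2\eta}.
\]

Combining these bounds with \eqref{sew}, we find for any $\tau_0\le1$ that
\[
\tau^{-1-\eta}\|Y^\natural_{st}\|_{d,R}\les R^{C\eps}\big((\mathfrak aR^\theta)^{1/4}+\mathfrak aR^\theta\tau_0^{2/5}\big)\qquad(\tau\le\tau_0).
\]
For $\tau\ge\tau_0$, the left side is $\les R^{C\eps}\tau_0^{-6/5}$, by \eqref{iso} and \eqref{XX}. Choose $\tau_0=(\mathfrak aR^\theta)^{-5/8}$. Both bounds are then $\les R^{C\eps}(\mathfrak aR^\theta)^{3/4}$. If $C\eps\le\theta/4$, we conclude that
\[
\mathfrak a_d\le C_p^{d+1}\,\mathfrak a_{d+4}^{3/4}.
\]
Iterating $k$ times gives
\[
\log\mathfrak a_d\le\log C_p\sum_{j<k}(\tfrac34)^j(d+4j+1)+(\tfrac34)^k(d+4k+1)\log C_N .
\]
The term that depends on $N$ vanishes as $k\to\infty$.
\end{proof}

\subsection{The tail of the nonlinearity}
\begin{lemma}\label{tail}
Let $n\in\Z$. For $M$ large depending on $n$, and all $N\ge M$,
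\[
Z_{st}=-i\int_s^te^{ir|n|^\al}\big(\mathcal F_N(u^N)-\mathcal F_M(u^N)\big)^\wedge_n\,dr
\]
satisfies $\|Z_{st}\|_{L^p}\le C_pM^{-\theta}|t-s|^{2/5}$.
\end{lemma}

\begin{proof}
We have $Z_{st}=\sum_{M<K\le N}\int_s^tY_r(\LL^K(r)-i\kappa^K\mathsf Q)a_n\,dr$. Put
\[
X'=\sum_{K>M}X^K,\qquad\XX'=\sum_{K_1>M}\sum_{K_2}\XX^{K_1,K_2},
\]
and $Z^\natural_{st}=Z_{st}-Y_s(X'_{st}+\XX'_{st})a_n$. For fixed $N$, $Z^\natural_{st}=O(|t-s|^2)$. As in \eqref{chen},
\[
Z^\natural_{st}-Z^\natural_{sr}-Z^\natural_{rt}=(Y^\sharp_{sr}X'_{rt}+Y_{sr}\XX'_{rt})a_n .
\]
By Proposition \ref{P1}, Lemma \ref{L1} and \eqref{far}, the right side has norm
\[
\les\sum_{K>M}K^{\theta-1/2000}(\log K)\,|t-s|^{6/5}\les M^{-\theta}|t-s|^{6/5}.
\]
Apply \eqref{sew}. The term $Y_s(X'_{st}+\XX'_{st})a_n$ is bounded by Lemma \ref{L1} and \eqref{far}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Apply Proposition \ref{P1} to $a_n$, and recall that modes with $|n|>N$ evolve linearly. We get
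\[
\|\ft u^N_n(t)-\ft u^N_n(s)\|_{L^p}\le C_p\jb n^2|t-s|^{2/5}
\]
uniformly in $N$. By Kolmogorov's criterion each Fourier coefficient is tight in $C(\R)$.

Next, cut $[-T,T]$ into intervals of length $\jb n^{-5}$. On each of them the supremum of $|\ft u^N_n|$ is $O(1)$ in $L^p$ for large $p$, by the last bound and the invariance of $\mu$. Hence
\[
\Big\|\sup_{|t|\le T}|\ft u^N_n(t)|\Big\|_{L^p}\le C_{p,T}\jb n^{5/p}.
\]
Since $p$ is arbitrary, tightness in $C(\R;H^s)$ follows for all $s<-\frac12$. Property (i) holds for each $u^N$ and passes to the limit.

For (ii), consider
\[
E_M(u)(t)=i\big(\ft u_n(t)-\ft u_n(0)\big)-\int_0^t\big(|n|^\al\ft u_n+\ft{\mathcal F_M(u)}_n\big)\,dt' .
\]
This is a continuous function of the path $u$. By \eqref{gal}, $E_M(u^N)$ is the time integral of $(\mathcal F_N(u^N)-\mathcal F_M(u^N))^\wedge_n$. Apply Lemma \ref{tail} and Kolmogorov's criterion, and remove the factor $e^{ir|n|^\al}$ by an integration by parts. This gives
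\[
\|E_M(u^N)\|_{L^p(\Omega;C([-T,T]))}\le C_{n,p,T}M^{-\theta}.
\]
The same bound holds for $u$ by Fatou's lemma. It is summable over dyadic $M$, which yields almost sure convergence.

Finally, the expansion in (iii) for $u^N$, with $\Gamma_N(n)$ in place of $\Gamma(n)$, is the bound on $Y^\sharp_{0t}a_n$. It passes to the limit because $\sum_KX^K_{0t}a_n$ converges in $L^2$, by Lemma \ref{L1}. The squared norm of the cubic term is
\[
2\sum_{\Gamma(n)}\Big|\int_0^te^{-it'\Phi}dt'\Big|^2 .
\]
For small $t$ there are $\ges1/t$ triples with $n_1=n+1$ and $|\Phi|\le1/t$. So this sum is $\ges t$. \qed

\section{Polynomial stability}\label{S5}

For $q\in L^2(\T)$, let $\nr q$ be the supremum of
\begin{equation}\label{rough}
\frac{|\int_x^yf|}{|y-x|^{2/5}}+\frac{\big|\iint_{x<s<r<y}f(r)f'(s)\,ds\,dr\big|^{1/2}}{|y-x|^{2/5}}
\end{equation}
over $0<y-x\le1$ and all $f,f'\in\mathcal S(q):=\{e^{inx}q,\ e^{inx}\bar q:n\in\Z\}$.

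\begin{proposition}\label{P2}
Let $\Lambda,T\ge1$. Let $u$ be a smooth solution of \eqref{nls} with $\nr{u(t)}\le\Lambda$ on $[0,T]$. Then every solution $v$ of the linearized equation satisfies
\[
|\ft v_k(t)|\le C(\Lambda T)^C\sum_\ell\frac{\log(2+|k-\ell|)}{\jb{k-\ell}}|\ft v_\ell(0)|\qquad(0\le t\le T).
\]
\end{proposition}

Throughout this section, $\Theta$ denotes a quantity $C(\Lambda T)^C$, with $C$ absolute, which may change from line to line. We may assume that $v$ is smooth. Let $\mathfrak m=\|u\|_{L^2}^2$ and $q=e^{-4it\mathfrak m}u$, so that $iq_t+q_{xx}=2|q|^2q$. Let $w=\delta q$ be the solution of the linearized equation for $q$ with $w(0)=v(0)$; here $\delta$ denotes the first variation. Then
\begin{equation}\label{vw}
e^{-4it\mathfrak m}v=w+4it\,\delta\mathfrak m\,q .
\end{equation}

\subsection{The Lax pair and local bounds}
Put
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\quad U=-izJ+Q,\quad V=2zU-i|q|^2J+iJQ_x .
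\]
The system $\psi_x=U\psi$, $\psi_t=V\psi$ is compatible on $\R\times[0,T]$. Let $\TT(p,p';z)$ be its transport matrix from $p'$ to $p$. It is entire in $z$, independent of the path, and of determinant $1$. Direct computation shows that solutions satisfy, for all complex $z$,
\begin{equation}\label{cons}
\partial_x(\psi^*J\psi)=2\im z\,|\psi|^2,\qquad\partial_t|\psi|^2=\partial_x\big(\psi^*(4\re z+2iJQ)\psi\big).
\end{equation}

For $n\in\Z$, the function $q_n(x,t)=e^{-i(nx+n^2t)}q(x+2nt,t)$ is another solution, with $\nr{q_n}=\nr q$. The substitution
\[
\psi(x,t)=e^{iJ(nx-n^2t)/2}\psi_n(x-2nt,t)
\]
turns the system for $(q,z)$ into the system for $(q_n,\zeta)$, where $\zeta=z+n/2$. We call this \emph{frame $n$}. We always use it with $|\zeta|\le2$, and then omit the index $n$.

We recall the basic estimate for linear rough differential equations \cite[Chapter~8]{FH}. Consider a linear system of bounded size, whose coefficients are bounded functions or constant multiples of finitely many elements of $\mathcal S(q)$. On intervals of length at most $c\Lambda^{-3}$, its propagator is within $\frac1{10}$ of the identity.

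Take $h\sim\Lambda^{-3}$ small enough, and call intervals of length at most $4h$ \emph{cells}. At a fixed time, $\|\TT-1\|\le\frac1{10}$ within a cell. Let $P(x)$ be a quadratic monomial in the entries of $\TT(x,x_1)$ and their conjugates. Adding $\int fP$ as an unknown to the linear system for these monomials shows that
\begin{equation}\label{int}
\Big|\int_{x_1}^xfP\Big|\les1\qquad\text{within a cell, for }f\in\mathcal S(q).
\end{equation}
Let $\varphi$ be a bump function at scale $h$ supported in the cell. Integrating by parts once and using the equation for $P$ and \eqref{int}, we get
\begin{equation}\label{four}
\Big|\int e^{-ikx}\varphi P\,dx\Big|\les\jb k^{-1}\qquad(k\in\Z).
\end{equation}

\subsection{Paths with bounded transport}
\begin{lemma}\label{path}
There is $\Theta_0\le C(\Lambda T)^C$ with the following property. In any frame, let $p_0=(x_0,t_0)\in\R\times[0,T]$ and $\ld\in[-1,1]$. Then there is $y_0$ with $|y_0-x_0|\le\Theta_0$ such that
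\[
\|\TT(p_0,(y_0,0);\zeta)\|\le\Theta_0\qquad\text{for }|\zeta-\ld|\le1/\Theta_0 .
\]
\end{lemma}

\begin{proof}
We may assume $t_0>0$. Let $\Psi(p)=\TT(p,p_0;\zeta)$, and let $\varphi_h\ge0$ be a bump of mass one supported in $[-h,h]$. Define Hermitian matrices by convolution in $x$:
\[
G=\varphi_h*(\Psi^*\Psi),\qquad F=\varphi_h*\big(\Psi^*(4\re\zeta+2iJQ)\Psi\big).
\]
By \eqref{cons}, the form $G\,dx+F\,dt$ is closed. By the local bounds and \eqref{int}, with $A=Ch^{-2}$,
\[
\tfrac12\Psi^*\Psi\le G\le2\Psi^*\Psi,\qquad-AG\le F,\ G_x,\ G_t\le AG .
\]
Thus the values of $G$ at two points within distance $3/A$ are comparable as quadratic forms. In particular, the transport between such points is $O(1)$ for all $|\zeta|\le2$.

Take $\zeta=\ld$, and work in the rectangle $|x-x_0|\le X:=4A(T+1)$, $0\le t\le t_0$. Any two points of a connected subset of it can be joined by a \emph{chain} of at most $N_0\le\Theta$ points of that subset, with steps at most $3/A$. To see this, take a maximal $1/A$-separated subset.

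By Sard's theorem we can choose $\varrho\sim C_1AN_0^3$, with $C_1$ large, such that $\{\tr G=\varrho\}$ consists of finitely many disjoint smooth loops and arcs. The arcs end on the boundary, transversally and away from the corners. Note that $\tr G(p_0)\le4$.

\smallskip\noindent\textbf{Step 1: no level arc joins two points of the top side that lie on opposite sides of $p_0$.}
Suppose there is such an arc, and let $p_1,p_2,\dots$ be a chain on it between its endpoints. Since $\det G\le4$, the matrix $G(p_k)$ has one eigenvalue $\ges\varrho$ and one eigenvalue $\les1/\varrho$. Let $\xi_k$ be a unit eigenvector for the small one. Comparability gives $\xi_k^*G(p_{k+1})\xi_k\les1/\varrho$. So the lines spanned by $\xi_k$ and $\xi_{k+1}$ make an angle $O(1/\varrho)$. Summing these angles, we get
\[
\xi_1^*G\xi_1\les N_0^2/\varrho
\]
on the whole polygon through the chain.

The integral of the closed form $\xi_1^*(G\,dx+F\,dt)\xi_1$ along this polygon is therefore $O(N_0^3/\varrho)$. Its integral along the top side between the same endpoints is $\ges1/A$, because $G\ge0$ everywhere and $G\sim1$ near $p_0$. This is a contradiction for large $C_1$.

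\smallskip\noindent\textbf{Step 2: a path to another side.}
Start at $p_0$ and walk to the right along the top side. On meeting the level set, follow the arc that starts there. If this arc ends on another side, stop.

Otherwise it ends on the top side. By Step 1 it does not end to the left of $p_0$. It cannot end between $p_0$ and its starting point, since the level points there lie on, or are enclosed by, arcs already followed. So it ends further to the right. Just beyond that endpoint $\tr G<\varrho$, and we resume the walk.

We obtain a path $\gamma$ from $p_0$ to the bottom or to a lateral side, with $\tr G\le\varrho$ along it.

\smallskip\noindent\textbf{Step 3: a path to the bottom.}
Suppose $\gamma$ does not meet the bottom and ends, say, on the right side. Let $(x_1,t_1)$ be its lowest point on the line $x=x_1:=x_0+X/2$. Let $p=(x_1,t)$ with $t<t_1$.

Draw from $p$ the two arms $x=x_1\pm2A(t'-t)$, $t\le t'\le t_0$. Each arm, together with the vertical segment below $p$, separates the two ends of $\gamma$. Since $\gamma$ avoids that segment, it meets both arms.

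On the arms, oriented by increasing $x$, we have $\tr(G\,dx+F\,dt)\ge\frac12\tr G\,dx$. Compare the integral along the arms between two meeting points with the integral along a chain in $\gamma$. We find $\int\tr G\,dx\les N_0\varrho$ on this part of the arms. By comparability near $p$, it follows that $\tr G(p)\les AN_0\varrho$. (If a meeting point is within $1/A$ of $p$, this is immediate.) So $\gamma$ can be continued vertically from $(x_1,t_1)$ to the bottom.

\smallskip
In all cases there is a chain from $p_0$ to a point $(y_0,0)$ on which $\|\Psi\|\le\Theta$. By Cauchy's estimate, the transport along each step changes by $O(|\zeta-\ld|)$ when $\ld$ is replaced by a nearby $\zeta$. Hence $\Psi(y_0,0;\ld)^{-1}\Psi(y_0,0;\zeta)$ is a product of at most $N_0$ factors $1+O(\Theta|\zeta-\ld|)$. It is bounded if $|\zeta-\ld|\le1/\Theta_0$ and $\Theta_0$ is large enough. Finally, $\|\Psi^{-1}\|=\|\Psi\|$.
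\end{proof}

\subsection{A representation of the linearized flow}
Let $\im z\ne0$. By the first identity in \eqref{cons}, the monodromy in $x$ has no eigenvalue of modulus one. So there are solutions $\psi_\pm$ that decay exponentially as $x\to\pm\infty$. Let $\Pi_\pm(x,t,z)$ be the corresponding complementary projections, and $S=\Pi_--\Pi_+$. These matrices are periodic in $x$, holomorphic in $z$, and parallel in both $x$ and $t$.

In a frame, let $b=\im\zeta>0$; the case $b<0$ is symmetric. From \eqref{cons},
\[
-\psi_+^*J\psi_+(x)=2b\int_x^\infty|\psi_+|^2\ges bh|\psi_+(x)|^2,
\]
and similarly for $\psi_-$ with the opposite sign. So the angle between $\psi_+$ and $\psi_-$ is $\ges bh$. Also, $\int_x^\infty|\psi_+|^2$ decays at rate at least $2b$. It follows that, at a fixed time,
\begin{equation}\label{dich}
\|\TT(x,y)\Pi_\pm(y)\|\les(|b|h)^{-2}e^{-|b||x-y|}\qquad\text{for }\pm(x-y)\ge0 .
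\end{equation}

Define $g=\frac12\tr(S\,\delta Q)$ and
\begin{align*}
W^\flat(x)={}&\int_{-\infty}^x\TT(x,y)\Pi_+\delta Q\,\Pi_-\TT(y,x)\,dy\\
&-\int_x^\infty\TT(x,y)\Pi_-\delta Q\,\Pi_+\TT(y,x)\,dy .
\end{align*}
The solutions of $W_x=[U,W]+\delta Q$ that are traceless and grow at most linearly are exactly $W=W^\flat+cS$ with $c_x=g$.

Fix $t_0\in[0,T]$ and a bump $\varphi_0$ of mass one at scale $h$ near $0$. At time zero, choose
\begin{equation}\label{c0}
c(y,0,z)=\int\varphi_0(y')\int_{y'}^yg\,dy''\,dy'-4zt_0\,\bar g(z),
\end{equation}
where $\bar g$ is the mean of $g$ over a period. Extend $W$ in time by $W_t=[V,W]+\delta V$. By the linearized compatibility condition, the equation in $x$ holds at all times. The growth in $x$ remains at most linear. Hence $W=W^\flat+cS$ at all times, with $c_t=\frac12\tr(S\,\delta V)$.

The coefficients of the equations for $W$ are polynomials in $z$. Writing $\Ad\TT\,W=\TT W\TT^{-1}$, we conclude that for any two points $p,p'$,
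\begin{equation}\label{ent}
W(p,z)-\Ad\TT(p,p';z)\,W(p',z)\quad\text{extends to an entire function of }z .
\end{equation}

We next recover $v$ from the behaviour of $W$ for large $z$. In this paragraph, constants may depend on the smooth functions $q$ and $w$. The proof of \eqref{dich}, with $h\sim1/|z|$, shows that $W$ grows at most polynomially away from any strip around the real axis. In the sectors $\pm\im z\ge|z|/4$, it shows that $S=O(1)$ and $W^\flat=O(1/z)$. Integrate by parts in
\[
S_{12}'=-2izS_{12}-2qS_{11},\qquad(W^\flat_{12})'=-2izW^\flat_{12}-2qW^\flat_{11}+w-gS_{12},
\]
and in the analogous equations for the $21$ entries. Using also $S^2=1$ and $\tr(SW^\flat)=0$, we get
\[
S=\pm\Big(J+\frac{iQ}z\Big)+O(z^{-2}),\qquad W^\flat_{12}=\frac w{2iz}+O(z^{-2}).
\]
Therefore $g=\pm\frac i{2z}\delta|q|^2+O(z^{-2})$. In $\tr(S\,\delta V)$ the two terms of order one are $\pm2i\,\delta|q|^2$ and $\mp2i\,\delta|q|^2$, so $\tr(S\,\delta V)=O(1/z)$. By \eqref{c0}, $c(x,t_0,z)=\mp2it_0\,\delta\mathfrak m+O(1/z)$. Together with \eqref{vw}, this gives
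\begin{equation}\label{asy}
W_{12}(x,t_0,z)=\frac{e^{-4it_0\mathfrak m}v(x,t_0)}{2iz}+O(z^{-2}),
\end{equation}
uniformly for bounded $x$.

Let $r=1/(4\Theta_0)$. Take a smooth partition of unity $\chi_j(\ld)=\chi(\ld/r-j)$ with $\chi$ supported in $[-1,1]$. Take a bump $\vartheta$ at scale $r$, supported in $[-r,r]$ and equal to $1$ on $[-r/2,r/2]$. With a large absolute constant $k_0$, set
\[
\widetilde\chi_j(\ld+ib)=\vartheta(b)\sum_{k\le k_0}\frac{\chi_j^{(k)}(\ld)(ib)^k}{k!},\qquad\jb{f,\chi_j}=\iint f\,\bar\partial\widetilde\chi_j\,d\ld\,db .
\]
Then $|\bar\partial\widetilde\chi_j|\le\Theta|b|^{k_0}$, and $\jb{f,\chi_j}=0$ for entire $f$. Moreover $\sum_j\widetilde\chi_j=\vartheta(b)$.

It follows that $\sum_j\jb{e^{-(z/L)^2}W_{12},\chi_j}$ equals $i/2$ times the integral of $e^{-(z/L)^2}W_{12}$ along two horizontal lines, oriented positively around the real axis. Move these lines to $\im z=\pm(L+|\re z|)/2$ and use \eqref{asy}. We obtain
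\begin{equation}\label{rec}
e^{-4it_0\mathfrak m}v(x,t_0)=\frac2{i\pi}\lim_{L\to\infty}\sum_j\big\langle e^{-(z/L)^2}W_{12}(x,t_0,\cdot),\chi_j\big\rangle,
\end{equation}
uniformly for bounded $x$.

\subsection{Proof of Proposition \ref{P2}}
Assign to each $j$ a frame $n$ with $|jr+n/2|\le\frac14$. Each frame is used at most $\Theta$ times. Use a partition of unity on $\T$ to restrict $x$ to one of $O(1/h)$ cells, centred at $x_1\in[0,2\pi]$, with cutoff $\varphi$. Let $v_j(x)$ be the $j$th term in \eqref{rec}. We claim that, uniformly in $L\ge1$,
\begin{equation}\label{claim}
|\ft{\varphi v_j}(k)|\le\frac{\Theta\,e_n}{\jb{k-n}},\qquad\text{where }e_n=\sum_\ell\frac{|\ft v_\ell(0)|}{\jb{\ell-n}} .
\end{equation}
This implies the proposition, because
\[
\sum_n\jb{k-n}^{-1}\jb{n-\ell}^{-1}\les\frac{\log(2+|k-\ell|)}{\jb{k-\ell}} .
\]

To prove \eqref{claim}, pass to frame $n$. This conjugates $W$ by a diagonal unitary matrix, and multiplies $W_{12}$ by $e^{-i(nx-n^2t)}$. The function $g$ at time zero is unchanged. The centre of the cell becomes $p_0=(x_1-2nt_0,t_0)$. Apply Lemma \ref{path} with $\ld=jr+n/2$ to get a point $y_0$. At time zero, put
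\[
\overline W=\int\varphi_0(y-y_0)\Ad\TT(y_0,y)\,W(y)\,dy .
\]
By \eqref{ent}, in the pairing with $\chi_j$ we may replace $W(p)$ by
\[
\Ad\TT(p,p_0)\,\Ad\TT(p_0,(y_0,0))\,\overline W .
\]
The second factor is at most $\Theta$ on the support of $\widetilde\chi_j$. The entries of the first factor are quadratic in the entries of $\TT$, so they obey \eqref{four}; this gives the factor $\jb{k-n}^{-1}$. Since $|\bar\partial\widetilde\chi_j|\le\Theta|b|^{k_0}$, it remains to show that
\begin{equation}\label{last}
\|\overline W\|\le\Theta|b|^{-C}e_n,
\end{equation}
with $C$ independent of $k_0$.

Consider first the contribution of $W^\flat$. The average in $y$ replaces the sharp cutoffs in its definition by cutoffs that are smooth at scale $h$. Split the integrals into cells. On each cell, factor the transport through the centre of the cell, and use \eqref{dich}. What is left is the integral of $e^{-inx}v(0)$, or its conjugate, against a function $\varphi P$ as in \eqref{four}. Such an integral is $\les e_n$. The sum over cells converges because of the exponential factor in \eqref{dich}, at a cost $\Theta/|b|$.

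The contribution of $cS$ is $S(y_0)\int\varphi_0(y-y_0)c(y,0,z)\,dy$. Write $y_0=y_1+2\pi m$ with $0\le y_1<2\pi$ and $m\in\Z$. By \eqref{c0}, the last integral equals
\[
\int\phi\,g\,dy+(2\pi m-4zt_0)\,\bar g,
\]
where $\phi$ is smooth at scale $h$ and supported in $[-1,8]$. As before, $\int\phi g$ and $\bar g$ are at most $\Theta|b|^{-C}e_n$. Finally, $|y_0-x_1+2nt_0|\le\Theta_0$ and $4zt_0=4\zeta t_0-2nt_0$. Hence
\[
|2\pi m-4zt_0|\le\Theta
\]
uniformly in $n$. This is the purpose of the last term in \eqref{c0}, which corresponds to the renormalization by the mass. We have proved \eqref{last}, and with it the proposition. \qed

\appendix
\section{Proof of Theorem \ref{T2}}\label{SA}

Let $\gamma$ be the law of \eqref{reg}. We first show that, for $\ld\ge C$,
\begin{equation}\label{gauss}
\gamma\big(\nr q>\sigma\ld\ \text{ or }\ \|q\|_{H^{1/4}}>\sigma D\ld\big)\le(\sigma D\ld)^Ce^{-c\ld^2}.
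\end{equation}
The bound on the Sobolev norm is Gaussian concentration.

Fix $f,f'\in\mathcal S(q)$ and an interval $I$. The covariance operator of $q$ has norm at most $\sigma^2$, and its kernel is a nonnegative function of mass $O(\sigma^2)$. So the single and double integrals in \eqref{rough} have $L^2(\gamma)$ norms $O(\sigma|I|^{1/2})$ and $O(\sigma^2|I|)$. Apply \eqref{hyp} and Kolmogorov's criterion for rough paths \cite[Theorem~3.1]{FH}. The supremum of \eqref{rough} over intervals then has $L^p$ norm $O(\sigma\sqrt p)$, and hence Gaussian tails.

A union bound handles the modulations with $|n|\le(\sigma D\ld)^C$. For larger $|n|$, we use the deterministic bound
\[
\Big|\int_Ie^{inx}q\Big|\les\|q\|_{H^{1/4}}\min\big(|I|^{1/2},|n|^{-1/4}\big).
\]
A double integral containing such a factor is bounded by integrating that factor first. This proves \eqref{gauss}.

Next let $\mathcal V(q)=\sigma^{-2}D^{-2}\|q\|_{L^4}^4\ge0$. The probability measure $\rho=Z^{-1}e^{-\mathcal V}\gamma$ is the Gibbs measure of the defocusing cubic NLS, with a mass term. It is invariant under that flow \cite{Bo94}. The constant phase relating that flow to \eqref{nls} does not affect the norms in \eqref{gauss}. So for any Borel set $E$ invariant under constant phases, any time $t$, and any $a>0$,
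\[
\gamma\big(u(t)\in E,\ \mathcal V(u(0))\le a\big)\le Ze^a\rho(u(t)\in E)=Ze^a\rho(E)\le e^a\gamma(E).
\]
By \eqref{hyp}, $\|\mathcal V\|_{L^p(\gamma)}\les\sigma^2p^2$. Thus $\gamma(\mathcal V>a)\le1/D$ for $a=C\sigma^2\log^2D$.

Take $\ld=C'\sigma\log(\sigma TD)$ and $P=\sigma D\ld$. Apply the last two estimates and \eqref{gauss} at the times of a grid in $[0,T]$ of mesh $P^{-C_2}$. For $C'$ large depending on $C_2$, outside a set of probability $2/D$ we have
\[
\nr{u(t)}\le\sigma\ld,\qquad\|u(t)\|_{H^{1/4}}\le P
\]
at all grid times.

By the local theory in \cite{Bo93}, the $H^{1/4}$ norm stays $O(P)$ for a time $P^{-C}$. On that interval the equation bounds $\partial_tu$ in $H^{-2}$ by $P^C$. By interpolation, $u$ varies by at most $1/P$ in $L^2$ between consecutive grid times, once $C_2$ is large. For $|I|\le1$, the integrals in \eqref{rough} are linear and bilinear forms on $L^2$, of norms $O(|I|^{1/2})$ and $O(|I|)$. Therefore
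\[
\sup_{0\le t\le T}\nr{u(t)}\les\sigma^2\log(\sigma TD).
\]

Finally, approximate $u(0)$ in $L^2$ by smooth data. By \cite{Bo93}, the solutions and their linearized flows converge in $C([0,T];L^2)$. The last bound holds for the approximations, up to a constant factor, by the same continuity of \eqref{rough}. Proposition \ref{P2} applies to them, and its conclusion passes to the limit. \qed

\begin{thebibliography}{99}
\bibitem{AC} S.~Albeverio, A.~B.~Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990).
\bibitem{BG} I.~Bailleul, M.~Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. 26 (2017).
\bibitem{Bo93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I}, Geom. Funct. Anal. 3 (1993).
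\bibitem{Bo94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).
\bibitem{BLLZ} E.~Brun, G.~Li, R.~Liu, Y.~Zine, \emph{Global well-posedness of one-dimensional cubic fractional nonlinear Schr\"odinger equations in negative Sobolev spaces}, arXiv:2311.13370.
\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. 27 (2018).
\bibitem{DNY} Y.~Deng, A.~R.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022).
\bibitem{Deya} A.~Deya, \emph{Cubic NLS on the circle with white-noise initial data: a strong solution}, arXiv:2612.12903.
\bibitem{FH} P.~K.~Friz, M.~Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.
\bibitem{Gub} M.~Gubinelli, \emph{Rough solutions for the periodic Korteweg--de Vries equation}, Commun. Pure Appl. Anal. 11 (2012).
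\bibitem{GP} M.~Gubinelli, N.~Perkowski, \emph{The infinitesimal generator of the stochastic Burgers equation}, Probab. Theory Related Fields 178 (2020).
\bibitem{Kaup} D.~J.~Kaup, \emph{Closure of the squared Zakharov--Shabat eigenstates}, J. Math. Anal. Appl. 54 (1976).
\bibitem{KMV} R.~Killip, J.~Murphy, M.~Vi\c san, \emph{Invariance of white noise for KdV on the line}, Invent. Math. 222 (2020).
\bibitem{Oh} T.~Oh, \emph{Invariance of the white noise for KdV}, Comm. Math. Phys. 292 (2009).
\bibitem{OTW} T.~Oh, N.~Tzvetkov, Y.~Wang, \emph{Solving the 4NLS with white noise initial data}, Forum Math. Sigma 8 (2020).
\bibitem{QV} J.~Quastel, B.~Valk\'o, \emph{KdV preserves white noise}, Comm. Math. Phys. 277 (2008).
\end{thebibliography}
\end{document}
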